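\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbf R}\def\C{\mathbf C}\def\Q{\mathbf Q}\def\N{\mathbf N}
\def\Xb{\overline X}\def\Yb{\overline Y}
\def\Dsi{\mathscr D_{si}}\def\Asi{\mathscr A_{si}}
\def\DD{\mathcal D}\def\HH{\mathcal H}\def\RR{\mathcal R}
\def\Wh{\widehat W}\def\dbar{\overline\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\title[Tempered currents and absolute Hodge cohomology]{Tempered currents and absolute Hodge cohomology: a covariant weight filtration}
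\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burgos Gil, Cauchi, Lemma and Rodrigues Jacinto proved that tempered currents compute the cohomology of a smooth complex variety with its real structure and its Hodge filtration. We show that they compute the weight filtration as well, and that they do so covariantly. The weight of a current is defined as its order of growth in a complete metric, which is not the Poincar\'e metric. This filtration is preserved by push-forward along every proper morphism. After d\'ecalage, it makes tempered currents into a real Hodge complex canonically isomorphic to Deligne's. As an application, we describe absolute Hodge cohomology and its Gysin morphisms by currents, and we pair regulators with forms that decrease only at a fixed logarithmic rate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

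\section{Introduction}

For a variety which is not proper, the natural target of Beilinson's regulator is absolute Hodge cohomology $H^n_\HH(X,\R(p))$ \cite{Bei}. Explicit computations are usually made in Deligne--Beilinson cohomology, which forgets the weights. The two groups agree when $H^{n-1}(X)$ and $H^n(X)$ have weights at most $2p$, but not in general. Since most known motivic classes are push-forwards from smaller varieties, one would like a single complex that carries the whole mixed Hodge structure and on which proper morphisms act.

Burgos Gil, Cauchi, Lemma and Rodrigues Jacinto \cite{BCLR} introduced the complex of tempered currents, and showed that it does this for the real structure and the Hodge filtration. In this article we construct the missing weight filtration.

\subsection{Tempered currents and weights}

Let $\Xb$ be a smooth projective complex variety, $D=D_1+\dots+D_r$ a simple normal crossing divisor and $X=\Xb-D$. We denote by $\Asi$ and $\Dsi$ the complexes of sheaves on $\Xb$ of slowly increasing forms and of tempered currents of \cite{BCLR}, and we put $\DD(X)=\Dsi(\Xb)$. By \cite[Theorem 1.1]{BCLR}, the inclusions $\Omega_{\Xb}(\log D)\to\Asi\to\Dsi$ are quasi-isomorphisms filtered for the Hodge filtration $F$.

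Let $\sigma_i$ be the canonical section of $\mathcal O(D_i)$. Choose Hermitian metrics such that $y_i=-\log\|\sigma_i\|\geq1$, and a Hermitian metric $g_{\Xb}$ on $\Xb$. Set
\begin{equation}\label{eq:metric}
L=1+\sum_i y_i,\qquad g=g_{\Xb}+\sum_i\frac{|\partial y_i|^2}{y_i}.
\end{equation}
On a punctured disc, $g$ behaves like $|ds|^2/(|s|^2\,|\log|s||)$, whereas the Poincar\'e metric involves the square of the logarithm. For $k\ge0$, we say that a current $T$ lies in $W_k$ if for every $\eps>0$ there is a $q$ such that
\[
|T(\varphi)|\lesssim \sup_X\, L^{k/2+\eps}\,|\varphi|_q\qquad(\varphi\text{ smooth with compact support in }X).
\]
Here $|\varphi|_q$ is the size, in the metric $g$, of the derivatives of $\varphi$ of order at most $q$. We put $W_k=0$ for $k<0$, and we give $\Asi$ the induced filtration. As usual, $\Wh$ denotes Deligne's d\'ecalage of a filtered complex:
\[
\Wh_aC^n=\{c\in W_{a-n}C^n:\ dc\in W_{a-n-1}C^{n+1}\}.
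\]
Our main result is the following.

\begin{theorem}[Theorem \ref{thm:main} and Proposition \ref{prop:basic}]\label{intro:main}\leavevmode
\begin{enumerate}
\item The inclusions
\[
(\Omega_{\Xb}(\log D),W,F)\to(\Asi,W,F)\to(\Dsi,W,F)
\]
induce quasi-isomorphisms on $F^p\Wh_aR\Gamma(\Xb,-)$ for all $p$ and $a$. With its natural real structure, $(\DD(X),\Wh,F)$ is a real Hodge complex, canonically isomorphic to Deligne's.
\item Let $f:Y\to X$ be a proper morphism extending to the chosen compactifications, and let $c=\dim X-\dim Y$. Then push-forward of currents satisfies
\[
f_*\big(F^pW_k\DD^n(Y)\big)\subset F^{p+c}W_k\DD^{n+2c}(X).
\]
\end{enumerate}
\end{theorem}

No transversality to the boundary is assumed in (2). In concrete terms, (1) says that the classes of the closed currents of $F^pW_k\DD^n(X)$ are exactly the elements of $F^pW_{n+k}H^n(X,\C)$, and that such a current, if it is exact, has a primitive in $F^pW_{k+1}$. For instance, a locally finite cycle of real codimension $n$ has weight at most $n+k$ as soon as $L^{-k/2-\eps}$ is integrable on it, in the metric $g$, for all $\eps>0$.

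\begin{remark}\leavevmode
\begin{enumerate}
\item The d\'ecalage cannot be omitted. Near a point of $D_i$, the form $dy_i$ is exact and lies in $W_1$, but it has no primitive in $W_1$. Thus Theorem \ref{intro:main}(1) is not a local statement, and does not follow from a Poincar\'e lemma.
\item The choice of $g$ is explained by $X=\C^\times$. The group $H^1(X)$ is generated both by the form $ds/s$ and by the current of integration on the positive real axis. In the metric $|ds|^2/(|s|^2|\log|s||^\gamma)$, with $0\le\gamma<2$, the form has norm about $L^{\gamma/2}$ and the length of the axis grows like $L^{1-\gamma/2}$. These agree only for $\gamma=1$.
\end{enumerate}
\end{remark}

The closest earlier result involving weights is due to Burgos \cite{Bur}, who put a weight filtration on smooth logarithmic forms. His complex is contravariant, but it is not stable under push-forward. Beilinson \cite{Bei} and Jannsen \cite{Jan} obtain covariant theories from a compactification together with auxiliary complexes on the boundary. Growth conditions in the Poincar\'e metric describe intersection cohomology, hence the lowest weight, by Zucker \cite{Zuc}, Cattani--Kaplan--Schmid \cite{CKS} and Kashiwara--Kawai \cite{KK}. For locally symmetric spaces, see also \cite{Nair, Ni}.

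Let us explain the proof. A local smoothing operator replaces currents by smooth forms. We then remove the components of $D$ one at a time. Modulo rapidly decreasing terms, a form near $D_1$ is a pair of forms on the product of an open part of $D_1$ with a half-line, and we integrate along the half-line. The main point is to start the integration of the residue at the height $y_1=L-y_1$, rather than at a constant height. This lowers the weight of the residue by exactly one. In weight $0$ a global obstruction remains, and it vanishes by Poincar\'e duality on $D_1$.

\subsection{Absolute Hodge cohomology and regulators}

Let $\pi_{p-1}:\C\to\R(p-1)$ be the projection with kernel $\R(p)$. The following consequence refines \cite[Corollary 1.2]{BCLR}.

\begin{corollary}[Theorem \ref{thm:abs} and Proposition \ref{prop:gysin}]\label{intro:abs}
For all $n$ and $p$,
\[
H^n_\HH(X,\R(p))\simeq H^n\Big(\mathrm{cone}\big(F^p\Wh_{2p}\DD(X)\xrightarrow{\pi_{p-1}}\Wh_{2p}\DD(X)_{\R(p-1)}\big)[-1]\Big).
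\]
Under this isomorphism, the Gysin morphism of any proper map $f$ is $(S,T)\mapsto(f_*S,f_*T)$.
\end{corollary}

In \cite{BCLR}, regulators are paired with rapidly decreasing forms. The weight filtration shows that a fixed power of $L$ is enough (Proposition \ref{prop:pairing}). For units this gives the next statement.

\begin{corollary}[Corollary \ref{cor:units}]\label{intro:units}
Let $f:Y\to X$ be as above, $b=\dim Y$ and $u\in\mathcal O(Y)^\times$. The absolute Hodge regulator $r_\HH(f_*u)$ is represented by $(f_*d\log u,\,f_*\log|u|)$. Let $\varphi$ be a closed $(b,b)$-form on $X$ such that, for some $\delta>0$, one has $|\varphi|_q=O(L^{-1-\delta})$ for all $q$. Then $\varphi$ defines a linear form on $H^{2c+1}_\HH(X,\R(c+1))$, and
\[
\langle r_\HH(f_*u),\varphi\rangle=\frac1{(2\pi i)^b}\int_Y\log|u|\,f^*\varphi .
\]
\end{corollary}

This applies, with $b=c=3$, to the Eisenstein classes on Siegel sixfolds constructed in \cite{BCLR}.

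\begin{remark}
We only treat constant coefficients. Coefficients coming from an abelian scheme can be reached by applying the theorem to its fibre powers, as is done for Deligne--Beilinson cohomology in \cite{Shi}. We do not prove an analogue for an arbitrary degenerating variation of Hodge structure.
\end{remark}

\subsection{Organization of the article}
Section \ref{sec:filt} defines the filtrations and contains the local arguments. Section \ref{sec:comp} contains the global induction and the proof of Theorem \ref{intro:main}(1). Section \ref{sec:abs} gives the applications.

\section{Weight filtrations on forms and currents}\label{sec:filt}

A \emph{pair} is a couple $(\Xb,D)$ as above, with $\Xb$ of pure dimension $d$. The $D_i$ are smooth but need not be connected. A morphism $f:Y\to X$ is always supposed to extend to $\Yb\to\Xb$. We fix a smooth function $\chi$ on $\R$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

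A morphism of bifiltered complexes of vector spaces is called a \emph{$\Wh$-equivalence} if it is a quasi-isomorphism on every $F^p\Wh_a$. The definition of $\Wh$ gives
\begin{equation}\label{eq:dec}
H^n(F^p\Wh_{n+k}C)=\mathrm{im}\big(H^n(F^pW_kC)\to H^n(F^pW_{k+1}C)\big).
\end{equation}
In particular, a bifiltered quasi-isomorphism is a $\Wh$-equivalence.

\subsection{Local functional spaces}

A \emph{chart} is a system of coordinates $(s_1,\dots,s_m,w_1,\dots,w_{d-m})$ on a neighbourhood of a small closed polydisc, in which $D=\{s_1\cdots s_m=0\}$. We write $s_j=\exp(iz_j)$ and $z_j=x_j+iy_j$. After renumbering, this $y_j$ differs from the global one by a smooth function. Up to bounded factors, the forms $y_j^{-1/2}dz_j$, $dw_l$ and their conjugates are an orthonormal coframe for $g$, and the vector fields
\begin{equation}\label{eq:fields}
\sqrt{y_j}\,\partial_{x_j},\qquad \sqrt{y_j}\,\partial_{y_j},\qquad \partial_{w_l},\qquad \partial_{\overline w_l}
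\end{equation}
are an orthonormal frame. The volume form is comparable to $\prod_j (dx_j\,dy_j/y_j)$ times Lebesgue measure in $w$. Integrals of functions are taken with respect to it.

By a \emph{derivative} we mean an iterated derivative along the fields \eqref{eq:fields}. A function is \emph{regular} if it is bounded together with all its derivatives. Smooth functions on $\Xb$ are regular, and so are $y_j^{-1/2}$ and $y_j^Ms_j$ for all $M$. So is $(y_j/y)^{1/2}$, if $y\geq1$ is the sum of a smooth function and a non-negative combination of the $y_i$ in which $y_j$ occurs.

For a form $\varphi$, let $|\varphi|_q$ be the sum of the absolute values of the derivatives of order $\le q$ of its coefficients in the coframe above, taken over a finite atlas. We have $|d\varphi|_q\lesssim|\varphi|_{q+1}$, and
\begin{equation}\label{eq:vol}
\int_XL^{-\eps}<\infty\quad(\eps>0),\qquad |dL|_q\lesssim L^{1/2},\qquad |d\chi(L/t)|_q\lesssim L^{-1/2},
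\end{equation}
the last estimate being uniform in $t\ge1$.

\begin{lemma}\label{lem:pull}
For a morphism $f:Y\to X$ we have $|f^*\varphi|_q\lesssim|\varphi|_q\circ f$. If $f$ is proper, then $L_X\circ f\asymp L_Y$.
\end{lemma}

\begin{proof}
In charts, $z_i\circ f=\sum_ja_{ij}z'_j+h_i$ with $a_{ij}\in\N$, and the functions $h_i$ and $w_l\circ f$ are holomorphic on the whole polydisc. Hence
\[
f^*\frac{dz_i}{\sqrt{y_i}}=\sum_ja_{ij}\Big(\frac{y'_j}{y_i\circ f}\Big)^{1/2}\frac{dz'_j}{\sqrt{y'_j}}+\frac{dh_i}{\sqrt{y_i\circ f}} .
\]
So the Jacobian matrix of $f$ in the frames above has regular entries, and the first claim follows from the chain rule. If $f$ is proper, the preimage of $D$ is the whole boundary of $Y$. Thus every $y'_j$ occurs in some $y_i\circ f$, which gives the second claim.
\end{proof}

Taking $f$ to be the identity, we see that the following definition does not depend on the charts or on the metrics.

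\begin{definition}\label{def:W}
Let $U\subset\Xb$ be open.
\begin{enumerate}
\item For $k\ge0$, $W_k\Dsi(U)$ is the space of currents $T$ on $U\cap X$ with the following property. For every compact $K\subset U$ and every $\eps>0$ there is a $q$ such that $|T(\varphi)|\lesssim\sup L^{k/2+\eps}|\varphi|_q$ for all test forms $\varphi$ on $X$ supported in $K$. For $k<0$ it is zero.
\item For $k\geq-1$, $\mathscr B_k(U)$ is the space of smooth forms $\omega$ on $U\cap X$ such that $\int_{K\cap X}L^{-k/2-\eps}|\omega|_q<\infty$ for all $K$, $\eps>0$ and $q$.
\end{enumerate}
We put $B_k(X)=\mathscr B_k(\Xb)$. The union $B(X)$ of these spaces is filtered by $W_k=B_k(X)$ for $k\ge0$ and $W_k=0$ for $k<0$. The space $B_{-1}(X)$ is only an auxiliary one.
\end{definition}

As in \cite{BCLR}, a form $\omega$ is identified with the current $\varphi\mapsto(2\pi i)^{-d}\int\omega\wedge\varphi$. The real structure on currents is the one extending that of forms. For $f$ proper, we put $(f_*T)(\varphi)=T(f^*\varphi)$.

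\begin{proposition}\label{prop:basic}\leavevmode
\begin{enumerate}
\item The $W_k\Dsi$ and the $\mathscr B_k$ are complexes of fine sheaves, stable under conjugation and under decomposition into types. We have $\bigcup_kW_k\Dsi=\Dsi$, and $\mathscr B_k\subset\Asi\cap W_k\Dsi$ for $k\ge0$.
\item Let $l\ge0$. A form $\omega$ with $|\omega|_q=O(L^{l/2})$ for all $q$ lies in $\mathscr B_l$, and multiplies $W_k\Dsi$ into $W_{k+l}\Dsi$.
\item If $f:Y\to X$ is proper and $c=\dim X-\dim Y$, then $f_*$ maps $F^pW_k\DD^n(Y)$ to $F^{p+c}W_k\DD^{n+2c}(X)$, and $\R(p)$-valued currents to $\R(p+c)$-valued ones.
\end{enumerate}
\end{proposition}

\begin{proof}
The seminorms $\sup L^M|\varphi|_q$ define the topology of rapidly decreasing forms. The forms with compact support in $X$ are dense in this space, as one sees by multiplying by $\chi(L/t)$. This gives $\bigcup W_k\Dsi=\Dsi$. The inclusion $\mathscr B_k\subset\Asi$ follows from Sobolev's inequality on unit boxes in the coordinates $(x,y,w)$. The remaining assertions of (1) and (2) follow from Leibniz's rule and \eqref{eq:vol}, and (3) follows from Lemma \ref{lem:pull}.
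\end{proof}

\subsection{Smoothing}

\begin{proposition}\label{prop:smooth}
For $k\ge0$, the inclusions $\mathscr B_k\to W_k\Asi\to W_k\Dsi$ are quasi-isomorphisms filtered for $F$.
\end{proposition}

\begin{proof}
It suffices to treat the stalks of the $\dbar$-complexes. In a boundary variable $z=x+iy$ with $y$ large, truncate the Cauchy kernel at distance $\sqrt y$:
\[
Q(\phi\,d\overline z)(z)=\frac1\pi\int\frac{\chi(|\zeta-z|/\sqrt y)}{z-\zeta}\,\phi(\zeta)\,dA(\zeta),\qquad S=1-\dbar Q-Q\dbar .
\]
These operators commute with translations in $x$, so they act on the punctured disc. Put $\zeta=z+\sqrt y\,u$. On coefficients in the orthonormal coframe, both take the form
\begin{equation}\label{eq:op}
\phi\longmapsto\int_{|u|\le2}a(z,u)\,\phi(z+\sqrt y\,u)\,dA(u).
\end{equation}
For $Q$, the function $u\,a(z,u)$ is regular in $z$, uniformly in $u$. For $S$, Cauchy's formula cancels the singularity. So $a$ is smooth and compactly supported in $u$, and all its derivatives in $u$ are regular in $z$.

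The maps $z\mapsto z+\sqrt y\,u$ have regular Jacobian matrices with regular inverses, and they change $y$ by a bounded factor. Hence $Q$ and $S$ preserve $\mathscr B_k$ and $W_k\Dsi$, after shrinking the polydisc. They also preserve $\Asi$, since the derivatives of $\sqrt y$ in $y$ are bounded. In a variable $w_l$ we use the same operators, with $\sqrt y$ replaced by a small constant.

Let $Q_1,S_1,\dots,Q_d,S_d$ be the operators attached to the $d$ variables. Put $\mathbf S=S_1\cdots S_d$ and $\mathbf Q=Q_1+S_1Q_2+\dots+S_1\cdots S_{d-1}Q_d$, so that $1-\mathbf S=\dbar\mathbf Q+\mathbf Q\dbar$.

We claim that $\mathbf S$ maps $W_k\Dsi$ to $\mathscr B_k$. Let $T\in W_k\Dsi$ and $\eps>0$. By the Hahn--Banach and Riesz theorems, $T$ is locally a finite sum of derivatives of measures $\lambda$ with $\int L^{-k/2-\eps}\,d|\lambda|<\infty$. Integrating by parts in $u$ shows that $S$, composed with derivatives on either side, is again of the form \eqref{eq:op} with $a$ smooth. By Fubini's theorem, the product of such operators over all the variables sends $\lambda$ to a function which is integrable against $L^{-k/2-\eps}$. This proves the claim.

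Now a $\dbar$-closed germ $T$ equals $\mathbf ST+\dbar\mathbf QT$. If a germ $\omega$ of $\mathscr B_k$ equals $\dbar T$, then $\omega=\dbar(\mathbf ST+\mathbf Q\omega)$. The proposition follows.
\end{proof}

\subsection{Forms with polynomial expansions}

We need a complex relating our filtration to the classical one. In a chart, consider the forms
\begin{equation}\label{eq:term}
y^\mu\,dz_J\wedge d\overline z_{J'}\wedge\eta .
\end{equation}
Here $I\subset\{1,\dots,m\}$, $\mu\in\N^I$ and $J,J'\subset I$. The form $\eta$ depends only on $w$ and on the $s_j$ with $j\notin I$, and it is rapidly decreasing along each of the divisors $s_j=0$, $j\notin I$.

Let $\mathscr P$ be the complex of finite sums of such terms; the component with a given $I$ is uniquely determined. We filter $\mathscr P$ in two ways, by giving \eqref{eq:term} the weight
\[
2|\mu|+|J|+|J'|\ \text{ for }W,\qquad |\mu|+|J|+|J'|\ \text{ for }W'.
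\]
Let $\mathscr N\subset\mathscr P$ be the subcomplex spanned by the terms with $\mu=0$ and $J'=\emptyset$. On $\mathscr N$ the two filtrations agree.

By Taylor's formula, $\mathscr P$ contains the smooth forms, and $\mathscr N$ contains $\Omega_{\Xb}(\log D)$. A morphism of pairs takes $y_i$ and $dz_i$ to linear combinations of the $y'_j$ and of the $dz'_j$, up to smooth terms. It takes a form which is rapidly decreasing along some components, and smooth along the others, to a form of the same kind. Hence these complexes and filtrations are independent of the chart, and contravariant. They are fine and multiplicative, and $\mathscr P$, $W$, $W'$ are real. The forms in $W_k\mathscr P$ satisfy $|\omega|_q=O(L^{k/2})$, so $W_k\mathscr P\subset\mathscr B_k$. We write $P(X)$ and $N(X)$ for the global sections, and $N_k(X)=W_kN(X)$. Note that $N_{-1}(X)=0$.

\begin{lemma}\label{lem:onevar}
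Let $\mathbb F$ be a Fr\'echet space. Let $\mathcal S$ be the space of germs at $s=0$ of smooth $\mathbb F$-valued functions on the punctured disc, all of whose derivatives decrease faster than any power of $y$. Then $\overline s\,\partial_{\overline s}:\mathcal S\to\mathcal S$ is onto, and its kernel consists of the holomorphic germs vanishing at $0$.
\end{lemma}

\begin{proof}
On the $n$-th Fourier coefficient in $x$, the operator is $-\frac12(\partial_y+n)$. A right inverse of $\partial_y+n$ on $y\geq y_0$ is $\phi\mapsto\int^y e^{-n(y-y')}\phi(y')\,dy'$, the integral starting at $y_0$ if $n>0$ and at $\infty$ if $n\le0$. It preserves rapid decrease, uniformly in $n$, so the Fourier series can be summed. The kernel is given by Riemann's extension theorem.
\end{proof}

\begin{proposition}\label{prop:loc}
The inclusions $(\Omega_{\Xb}(\log D),W,F)\to(\mathscr N,W,F)\to(\mathscr P,W',F)$ are bifiltered quasi-isomorphisms.
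\end{proposition}

\begin{proof}
The stalk of the $\dbar$-complex of $W'_k\mathscr P$ is a direct sum over $I$ and $J$. In the variables of $I$ we have the polynomial de Rham complex $\C[y_I]\otimes\Lambda(d\overline z_I)$ in total degree at most $k-|J|$. This is a resolution of $\C$ if $|J|\le k$, and is zero otherwise. For $\mathscr N$ it is replaced by $\C$, under the same condition.

To the other variables we apply successively Lemma \ref{lem:onevar} and Dolbeault's lemma with parameters. We find cohomology only in antiholomorphic degree $0$. It consists of the forms $dz_J\wedge\eta$, where $\eta$ is a holomorphic logarithmic form in the remaining variables with coefficients divisible by $\prod_{j\notin I}s_j$. The sum of these spaces over all $I$ and all $J\subset I$ with $|J|\le k$ is the stalk of $W_k\Omega_{\Xb}(\log D)$.
\end{proof}

\section{The comparison theorem}\label{sec:comp}

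\subsection{Forms near one component of the boundary}

Suppose that $r\geq1$ and put
\[
Z=D_1-\bigcup_{i\ge2}D_i,\qquad X'=X\cup Z .
\]
Both are complements of divisors with $r-1$ members, in $D_1$ and in $\Xb$ respectively. Let $y=y_1$ be the global function. Then $L'=L-y$ is the function \eqref{eq:metric} for $X'$ and, after restriction, for $Z$. We put $\xi=\partial y$, a $(1,0)$-form of norm about $\sqrt y$ near $D_1$. Its differential $\kappa=d\xi$ is a smooth $(1,1)$-form on $\Xb$.

Let $C_k$ be the analogue of $B_k$ for $Z\times[1,\infty)$. It is defined by the metric $g_Z+dy^2/y$, the additional vector field $\sqrt y\,\partial_y$, the weight $(L'+y)^{-k/2-\eps}$, and the product of the volume of $Z$ with $dy/y$. We filter it by the holomorphic degree on $Z$, so that $dy\in F^0$. We write its elements as $\alpha+dy\wedge\beta$, where $\alpha$ and $\beta$ do not contain $dy$.

Let $C_k^{rd}\subset C_k$ and $B_k^{rd}\subset B_k(X)$ be the subcomplexes of the forms that remain in $C_k$, resp.\ $B_k(X)$, after multiplication by any power of $y$. A closed form $\alpha+dy\wedge\beta$ in $F^pC_k^{rd}$ has the primitive $-\int_y^\infty\beta\,dy'$ in $F^pC_k^{rd}$.

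Cover $D_1$ by charts $U_a$, and let $\pi_a:U_a\to D_1$ be the projection forgetting $s_1$. Choose smooth functions $\rho_a$ supported in $U_a$ with sum $1$ near $D_1$. For a form $\phi$ on $Z\times[1,\infty)$, set
\[
E\phi=\sum_a\rho_a\,(\pi_a,y)^*\phi .
\]
The operator $E$ preserves $F$, and maps $C_k$ to $B_k(X)$ and $C_k^{rd}$ to $B_k^{rd}$.

\begin{lemma}\label{lem:collar}
Let $k\ge-1$.
\begin{enumerate}
\item If $y^{-M}\phi\in C_k$ for some $M$, then $dE\phi\equiv E\,d\phi$ and $\kappa\wedge E\phi\equiv E(\kappa|_Z\wedge\phi)$ modulo $B_k^{rd}$.
\item Every $\omega\in F^pB_k(X)$ can be written
\[
\omega\equiv E\phi+\xi\wedge E\psi\pmod{F^pB_k^{rd}},\qquad\text{with }\phi\in F^pC_k,\ \ \sqrt y\,\psi\in F^{p-1}C_k .
\]
The pair $(\phi,\psi)$ is unique modulo $C_k^{rd}$. The pair attached to $d\omega$ is $(d\phi+\kappa\wedge\psi,\,-d\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $U_a\cap U_b$, in the coordinates $(z_2,\dots,z_m,w)$ of $Z$, we have $\pi_b=\pi_a+s_1h$ with $h$ holomorphic across $D$. For $0\le\tau\le1$, the functions $(x_1,y,\pi_a+\tau s_1h)$ are coordinates near $D_1$, with regular Jacobian matrices. Differentiate $(\pi_a+\tau s_1h,y)^*\phi$ in $\tau$. The result is a sum of pull-backs of $\phi$ and its first derivatives, each multiplied by $s_1$ or $\overline s_1$, a power of $y$ and a regular function. Since $|s_1|\asymp e^{-y}$, integration in $\tau$ gives
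\[
(\pi_a,y)^*\phi\equiv(\pi_b,y)^*\phi\pmod{B_k^{rd}}
\]
locally. As $\sum d\rho_a=0$ near $D_1$, this proves the first congruence of (1). The second holds because $\kappa-\pi_a^*(\kappa|_Z)$ is $O(e^{-y}\sqrt y)$ with all its derivatives.

For (2), use the coordinates $(x_1,y,\pi_a)$ and the coframe made of $\xi/\sqrt y$, $dy/\sqrt y$ and the coframe of $Z$. If a function $v$ has mean zero in $x_1$, then
\[
\int|v|\,dx_1\lesssim y^{-M/2}\int|(\sqrt y\,\partial_{x_1})^Mv|\,dx_1\qquad\text{for all }M.
\]
So, modulo $B_k^{rd}$, we may replace the coefficients of $\omega$ by their means in $x_1$. This gives $(\phi,\psi)$ locally, with the stated bounds and Hodge levels, and it is clearly unique modulo $C_k^{rd}$. By the first paragraph the local pairs agree modulo $C_k^{rd}$, so they patch. The formula for $d\omega$ follows from (1).
\end{proof}

The pair attached to an element of $N_k(X)$ can be taken in $N_k(Z)\times N_{k-1}(Z)$, independent of $y$. Conversely, $\xi\wedge EN_{k-1}(Z)\subset N_k(X)$. Let $N_k^\flat\subset N_k(X)$ be the subcomplex where $\psi=0$, and let
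\[
B_k^\flat=E(B_k(Z))+B_k^{rd}.
\]
By Lemma \ref{lem:collar}, $B_k^\flat$ is a complex. It contains $N_k^\flat$ and is contained in $B_{k+1}(X)$.

\begin{lemma}\label{lem:flat}
For $k\ge-1$, the inclusions $B_k(X')\to B_k^\flat$ and $N_k(X')\to N_k^\flat$ are quasi-isomorphisms filtered for $F$.
\end{lemma}

\begin{proof}
These are global sections of fine sheaves which agree away from $D_1$. So it is enough to compare the $\dbar$-complexes at a point of $D_1$. Filter them by the antiholomorphic degree in the variables other than $s=s_1$. The graded pieces are then complexes in $s$ alone, with values in Fr\'echet spaces $\mathbb F$ of coefficients on $Z$. (For $N_k$ we use the decomposition by the set $I$ of \eqref{eq:term}.)

For $X'$ we get the usual Dolbeault complexes of the $\mathbb F$-valued holomorphic functions and $1$-forms. On the other side we get
\[
\mathbb F\oplus\mathcal S\to\mathcal S\,\frac{d\overline s}{\overline s}\qquad\text{and}\qquad \mathcal S\,\frac{ds}s\to\mathcal S\,\frac{ds}s\wedge\frac{d\overline s}{\overline s}.
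\]
By Lemma \ref{lem:onevar}, these resolve the same spaces.
\end{proof}

\subsection{Removing the boundary components}

The next proposition is the key step. We write $A(\Xb)$ for the smooth forms on $\Xb$.

\begin{proposition}\label{prop:key}
Let $k\ge-1$ and let $\omega\in F^pB_k(X)$ be such that $d\omega\in N_k(X)$.
\begin{enumerate}
\item If $k\ge0$, then $\omega\in F^pN_k(X)+d\,F^pB_{k+1}(X)$.
\item If $k=-1$, so that $\omega$ is closed, then $\omega\in F^pA(\Xb)+d\,F^pB_0(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both statements, for all pairs, by induction on $r$. If $r=0$, then $\omega$ is smooth and there is nothing to prove. Suppose $r\geq1$, and let $(\phi,\psi)$ be attached to $\omega$ by Lemma \ref{lem:collar}. As $d\omega\in N_k(X)$, the form $d\psi$ is congruent modulo $C_k^{rd}$ to some $\nu\in N_{k-1}(Z)$; here $\nu=0$ if $k\le0$. The form $d\nu$ is both independent of $y$ and rapidly decreasing, hence zero. So, after changing $\psi$ by an element of $F^{p-1}C_k^{rd}$, we have $d\psi=\nu$.

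\smallskip
\emph{Step 1: the residue.} We claim that
\begin{equation}\label{eq:claim}
\psi=\psi'+d\Gamma,\qquad\psi'\in F^{p-1}N_{k-1}(Z),\quad\Gamma\in F^{p-1}C_k,
\end{equation}
with $\psi'=0$ if $k\le0$. Write $\psi=\alpha+dy\wedge\beta$. The equation $d\psi=\nu$ gives $\partial_y\alpha=d_Z\beta$. Since $\sqrt y\,\psi\in C_k$ and $dy$ has norm $\sqrt y$, the function
\[
m_\eps=\int_1^\infty(L'+y)^{-k/2-\eps}\,|\beta|\,dy
\]
is integrable on $Z$ for every $\eps>0$. The same is true with $\beta$ replaced by its derivatives along $Z$.

If $k=-1$, take $\Gamma=-\int_y^\infty\beta\,dy'$. For $\eps<1/2$ we have $|\Gamma|\le(L'+y)^{-1/2+\eps}m_\eps$, and likewise for the derivatives along $Z$. Moreover $\sqrt y\,\partial_y\Gamma=\sqrt y\,\beta$ lies in $C_{-1}$. So $\Gamma\in C_{-1}$. The form $\psi-d\Gamma$ is closed and does not contain $dy$, so it is independent of $y$. It lies in $C_{-1}$, hence it is zero.

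Suppose now that $k\ge0$. For $t\ge0$, let $\chi_t=\chi(y/(L'+t))$ and define
\[
\Gamma_t(y)=\int_1^y\beta\,dy'-\int_1^\infty\chi_t\,\beta\,dy',\qquad
\psi_t=\int_1^\infty\big(d_Z\chi_t\wedge\beta-(\partial_y\chi_t)\,\alpha\big)\,dy' .
\]
Using $\partial_y\alpha=d_Z\beta$ and integrating by parts, we get
\[
\psi=\psi_t+d\Gamma_t,\qquad d\psi_t=\nu,
\]
where $\psi_t$ is a form on $Z$. Both $\psi_t$ and $\Gamma_t$ lie in $F^{p-1}$.

For fixed $t$, only the values $y'\lesssim L'+y$ occur in $\Gamma_t(y)$. Hence $|\Gamma_t|\lesssim(L'+y)^{k/2+\eps}m_\eps$. The derivatives of $\chi_t$ along $Z$ are bounded, so we find as above that $\Gamma_t\in C_k$.

On the support of $d\chi_t$ we have $y\asymp L'+t$. By \eqref{eq:vol}, we have there $|\partial_y\chi_t|\lesssim y^{-1}$ and $|d_Z\chi_t|\lesssim y^{-1/2}$, and the same bounds hold for their derivatives along $Z$. Therefore, uniformly in $t$,
\begin{equation}\label{eq:psit}
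|\psi_t|_q\lesssim\int_{L'+t}^{2(L'+t)}|\psi|_q\,\frac{dy}y\lesssim(L'+t)^{-1/2}\int_{L'+t}^{2(L'+t)}|\sqrt y\,\psi|_q\,\frac{dy}y .
\end{equation}
In particular $\psi_0\in B_{k-1}(Z)$.

If $k\ge1$, the induction hypothesis on $Z$ gives $\psi_0=\psi'+d\gamma$, with $\psi'\in F^{p-1}N_{k-1}(Z)$ and $\gamma\in F^{p-1}B_k(Z)$. As $B_k(Z)\subset C_k$ for $k\ge0$, we obtain \eqref{eq:claim} with $\Gamma=\Gamma_0+\gamma$.

If $k=0$, part (2) on $Z$ gives $\psi_0=\theta+d\gamma$, with $\theta\in F^{p-1}A(D_1)$ closed and $\gamma\in F^{p-1}B_0(Z)$. We show that $\theta$ is exact on $D_1$. Let $\eta$ be a closed smooth form on $D_1$ of complementary degree; it is bounded for $g_Z$. For any $\gamma'\in B_0(Z)$ such that $d\gamma'\wedge\eta$ is integrable, we have
\[
\int_Zd\gamma'\wedge\eta=-\lim_{t\to\infty}\int_Zd\chi(L'/t)\wedge\gamma'\wedge\eta=0,
\]
because $|d\chi(L'/t)|\lesssim L'^{-1/2}$ and $L'^{-1/2}|\gamma'|$ is integrable. We apply this to $\gamma$ and to $\Gamma_0-\Gamma_t$. The latter is independent of $y$ and is $O(L'^\eps m_\eps)$, and likewise for its derivatives, so it lies in $B_0(Z)$. By \eqref{eq:psit}, each $\psi_t$ is integrable, and
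\[
\Big|\int_{D_1}\theta\wedge\eta\Big|=\Big|\int_Z\psi_t\wedge\eta\Big|\lesssim\int_{\{y\ge t\}}(L'+y)^{-1/2}\,|\sqrt y\,\psi| .
\]
The right-hand side tends to $0$ as $t\to\infty$, since $\sqrt y\,\psi\in C_0$. By Poincar\'e duality, $\theta$ is exact. By Hodge theory on the projective variety $D_1$, it has a primitive $\gamma_1\in F^{p-1}A(D_1)$. Then \eqref{eq:claim} holds with $\Gamma=\Gamma_0+\gamma+\gamma_1$. This proves the claim.

Since $\xi$ has norm $O(L^{1/2})$, we have $\xi\wedge E\Gamma\in F^pB_{k+1}(X)$. Put
\[
\omega_1=\omega+d(\xi\wedge E\Gamma)-\xi\wedge E\psi'.
\]
By Lemma \ref{lem:collar}(1), $\omega_1\equiv E\phi_1$ modulo $B_k^{rd}$, where $\phi_1=\phi+\kappa\wedge\Gamma\in F^pC_k$. Thus $\omega_1\in F^pB_k(X)$ and $d\omega_1\in N_k(X)$. It is enough to prove the proposition for $\omega_1$.

\smallskip
\emph{Step 2: the remaining part.} As before, we may change $\phi_1$ by an element of $F^pC_k^{rd}$ so that $d\phi_1\in N_k(Z)$. Write $\phi_1=\alpha_1+dy\wedge\beta_1$ and $\Gamma'=\int_1^y\beta_1\,dy'$. Then $\phi_1=\alpha_1|_{y=1}+d\Gamma'$. The form $\alpha_1|_{y=1}$ lies in $B_k(Z)$, by Sobolev's inequality on $[1,2]$. For $k\ge-1$, the function $\sqrt y\,(L'+y)^{k/2+\eps}$ is increasing in $y$. Hence
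\[
|\Gamma'|\le\sqrt y\,(L'+y)^{k/2+\eps}\int_1^\infty(L'+y')^{-k/2-\eps}\,|\sqrt{y'}\beta_1|\,\frac{dy'}{y'},
\]
and the last integral is integrable on $Z$. Derivatives are treated as in Step 1. So $y^{-1/2}\Gamma'\in C_k$, and in particular $E\Gamma'\in F^pB_{k+1}(X)$. By Lemma \ref{lem:collar}(1), the form $\omega_2=\omega_1-dE\Gamma'$ lies in $F^pB_k^\flat$, and $d\omega_2=d\omega_1\in N_k^\flat$.

\smallskip
\emph{Step 3: induction.} By Lemma \ref{lem:flat}, the map
\[
F^pB_k(X')/F^pN_k(X')\to F^pB_k^\flat/F^pN_k^\flat
\]
is a quasi-isomorphism. So, modulo $F^pN_k^\flat+d\,F^pB_k^\flat$, the form $\omega_2$ is equal to some $\omega_3\in F^pB_k(X')$ with $d\omega_3\in N_k(X')$. We apply the induction hypothesis on $X'$ to $\omega_3$. Since $N_k(X')\subset N_k(X)$, and both $B_k^\flat$ and $B_{k+1}(X')$ are contained in $B_{k+1}(X)$, the proposition follows.
\end{proof}

\begin{corollary}\label{cor:NB}
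The inclusion $N(X)\to B(X)$ is a $\Wh$-equivalence.
\end{corollary}

\begin{proof}
We use \eqref{eq:dec}; both sides vanish for $k<0$. Let $k\ge0$. Surjectivity is Proposition \ref{prop:key}(1) for closed forms. For injectivity, let $\nu\in F^pN_k(X)$ be equal to $d\omega$ with $\omega\in F^pB_{k+1}(X)$. Proposition \ref{prop:key}(1), applied in weight $k+1$, gives $\nu\in d\,F^pN_{k+1}(X)$.
\end{proof}

\subsection{Real structures}

The complex $N(X)$ is not stable under conjugation. To compare real structures we pass through $P(X)$.

\begin{lemma}\label{lem:NP}
The inclusion $N(X)\to(P(X),W)$ is a $\Wh$-equivalence.
\end{lemma}

\begin{proof}
Every $\omega\in P(X)$ is uniquely of the form $E\phi+\xi\wedge E\psi+\omega^{rd}$. Here $\phi,\psi\in P(Z)[y,dy]$, and $\omega^{rd}\in P(X)$ is rapidly decreasing along $D_1$. Give $y$ and $dy$ the weights $2$ and $1$. Then $\omega\in W_k$ if and only if $\phi,\omega^{rd}\in W_k$ and $\psi\in W_{k-1}$. Put
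\[
h(\alpha+dy\wedge\beta)=\int_0^y\beta\,dy',\qquad H_1\omega=E(h\phi)-\xi\wedge E(h\psi),\qquad\Pi_1=1-dH_1-H_1d .
\]
The operator $H_1$ preserves $F$ and maps $W_k$ to $W_{k+1}$. By the formula for $d$ in Lemma \ref{lem:collar}, the pair attached to $\Pi_1\omega$ is the restriction of $(\phi,\psi)$ to $y=0$. The weight of the rapidly decreasing part of $\Pi_1\omega$ is at most the largest weight of $\omega^{rd}$ and of the coefficients of $\phi,\psi$ in $P(Z)$. So $\Pi_1$ preserves $W$.

It follows that $H_1$ and $\Pi_1$ preserve each $F^p\Wh_a$. Indeed, if $\omega\in W_k$ and $d\omega\in W_{k-1}$, then $H_1\omega\in W_{k+1}$ and $dH_1\omega=\omega-\Pi_1\omega-H_1d\omega\in W_k$.

Define $H_i$ and $\Pi_i$ in the same way for each $D_i$. The operator $\Pi_i$ removes the factors $y_i$ and $d\overline z_i$ from the terms \eqref{eq:term}. It does not create such factors for the other components, because the $\pi_a$ are holomorphic coordinate projections. Moreover $H_i$ vanishes on $N(X)$. Thus $\Pi_r\cdots\Pi_1$ is a retraction onto $N(X)$, homotopic to the identity on each $F^p\Wh_a$.
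\end{proof}

We use the following two results.
\begin{itemize}
\item Burgos \cite[Theorem 2.1 and Corollary 2.2]{Bur}: let $\mathscr A_{\Xb}(\log D)$ be the algebra generated over smooth forms by $\log|s_j|$, $ds_j/s_j$ and $d\overline s_j/\overline s_j$, with the filtration $W'$ for which each of these generators has weight $1$. Then $\Omega_{\Xb}(\log D)\to\mathscr A_{\Xb}(\log D)$ is a bifiltered quasi-isomorphism. With its natural real structure, $\mathscr A_{\Xb}(\log D)$ represents Deligne's real mixed Hodge complex \cite{Del2, Del3}.
\item Beilinson \cite[\S3]{Bei}: a real Hodge complex is a bifiltered complex with a real structure, whose differential is strict and whose cohomology groups are mixed Hodge structures. Up to quasi-isomorphism, these form the category $D^b(\mathrm{MHS}_\R)$. The d\'ecalage of a mixed Hodge complex is a Hodge complex.
\end{itemize}
We denote by $\RR(X)\in D^b(\mathrm{MHS}_\R)$ the object obtained in this way from Deligne's complex.

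\begin{theorem}\label{thm:main}
The inclusions $\Omega_{\Xb}(\log D)\to\Asi\to\Dsi$ induce $\Wh$-equivalences on $R\Gamma(\Xb,-)$. The complex $(\DD(X),\Wh,F)$ is a real Hodge complex, canonically isomorphic to $\RR(X)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:loc}, $N(X)$ represents the bifiltered complex $R\Gamma(\Xb,\Omega_{\Xb}(\log D))$. The first assertion therefore follows from Corollary \ref{cor:NB} and Proposition \ref{prop:smooth}.

For the second, consider the inclusions
\begin{equation}\label{eq:zigzag}
\big(\Gamma(\Xb,\mathscr A_{\Xb}(\log D)),W'\big)\longrightarrow(P(X),W')\longleftarrow(P(X),W)\longrightarrow(\DD(X),W).
\end{equation}
They are real, they preserve $F$ and the indicated filtrations, and they commute with the maps from the holomorphic logarithmic complex. Each of these four maps from the logarithmic complex is a $\Wh$-equivalence, by Burgos's theorem, Proposition \ref{prop:loc}, Lemma \ref{lem:NP} and the first assertion respectively. Hence so are the arrows of \eqref{eq:zigzag}.
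\end{proof}

The filtration $\Wh$ on $\DD(X)$ is infinite. This is harmless: it is exhaustive, and $\Wh_a\DD(X)\to\DD(X)$ is a filtered quasi-isomorphism for $a\ge2d$. The first two arrows of \eqref{eq:zigzag} commute with pull-backs and products. So pull-backs and cup products on $\RR(X)$ are computed in $(P(X),W)$.

\section{Absolute Hodge cohomology and regulators}\label{sec:abs}

\subsection{Absolute Hodge cohomology and Gysin morphisms}

By definition,
\[
H^n_\HH(X,\R(p))=\mathrm{Hom}_{D^b(\mathrm{MHS}_\R)}(\R,\RR(X)(p)[n]).
\]
For a real Hodge complex $C$ representing $\RR(X)$, this group is $H^n$ of
\[
\mathrm{cone}\big(\Wh_{2p}C_{\R(p)}\oplus F^p\Wh_{2p}C\to\Wh_{2p}C\big)[-1],
\]
see \cite[\S3]{Bei}. Dividing by $\Wh_{2p}C_{\R(p)}$, we deduce the following from Theorem \ref{thm:main}.

\begin{theorem}\label{thm:abs}
The group $H^n_\HH(X,\R(p))$ is the group of pairs
\[
(S,T)\in F^p\Wh_{2p}\DD^n(X)\oplus\Wh_{2p}\DD^{n-1}(X)_{\R(p-1)},\qquad dS=0,\quad dT=\pi_{p-1}(S),
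\]
modulo the pairs $(d\widetilde S,\pi_{p-1}(\widetilde S)-d\widetilde T)$ coming from one degree lower. Forgetting the condition on $\Wh$ gives the natural map to Deligne--Beilinson cohomology.
\end{theorem}

Let $f:Y\to X$ be proper. By Proposition \ref{prop:basic}, push-forward of currents is a morphism of real Hodge complexes
\[
f_*:\DD(Y)\to\DD(X)(c)[2c].
\]
It defines a morphism $f_\#:\RR(Y)\to\RR(X)(c)[2c]$. This does not depend on the compactifications, since $\pi_*\pi^*\omega=\omega$ for $\omega\in P(X)$ when $\pi$ is a morphism between two compactifications of $X$.

We now check that $f_\#$ is the usual Gysin morphism, as given for instance by mixed Hodge modules (see \cite{Sai} for the comparison with Deligne's complexes). The usual Gysin morphisms have the following standard properties.
\begin{itemize}
\item[(a)] They are compatible with composition and satisfy the projection formula.
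\item[(b)] On cohomology, they are Poincar\'e dual to pull-back with compact supports.
\item[(c)] If $\iota:Z\to X$ is a smooth divisor, the residue identifies the cone of $\RR(X)\to\RR(X-Z)$ with $\RR(Z)(-1)[-1]$. The Gysin morphism of $\iota$ is then the connecting morphism, with the sign fixed by (b).
\end{itemize}
The proof that they are characterized by these is a familiar argument from the theory of oriented cohomologies; compare \cite{Pan}.

\begin{proposition}\label{prop:gysin}
The morphism $f_\#$ is the Gysin morphism of $f$.
\end{proposition}

\begin{proof}
We first check (a)--(c) for $f_\#$. Property (a) holds on the level of complexes, since $(P(X),W)$ acts on $\DD(X)$ by Proposition \ref{prop:basic}(2). Property (b) holds by the definition of $f_*$.

For (c), choose $\Xb$ so that $\overline Z+D$ has simple normal crossings, and let $s$ be a local equation of $\overline Z$. Let $P^1\subset P(X-Z)$ be the real subcomplex of the forms whose expansion along $\overline Z$ is
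\[
\omega=\alpha+\log|s|\,\beta+\frac{ds}s\wedge\gamma+\frac{d\overline s}{\overline s}\wedge\gamma'+(\text{rapidly decreasing}),
\]
with $\alpha,\beta,\gamma,\gamma'$ pulled back from $Z$. The operators in the proof of Lemma \ref{lem:NP} preserve $P^1$, so $P^1$ represents $\RR(X-Z)$. The residue is $\Res\omega=\gamma-\gamma'$.

A form $\omega\in W_kP^1$ is integrable across $Z$, and defines a current $[\omega]\in W_k\DD(X)$. We also have $\Res\omega\in W_{k-1}P(Z)$. Stokes' formula gives
\[
d[\omega]=[d\omega]+\iota_*\Res\omega .
\]
Hence $\omega\mapsto([\omega],\pm\Res\omega)$ is a morphism of real Hodge complexes from $P^1$ to the cone of $\iota_*:P(Z)(-1)[-2]\to\DD(X)$. It extends the inclusion of $P(X)$ in $\DD(X)$. This proves (c).

It remains to see that (a)--(c) determine the morphisms. Let $\varpi:\mathbf P\to Y$ be a projective bundle with fibres of dimension $e$, and let $\lambda$ be the tautological class. Then $\RR(\mathbf P)$ is the sum of the $\lambda^j\varpi^*\RR(Y)$, suitably twisted, for $0\le j\le e$. The class $\varpi_\#(\lambda^j)$ lies in $H^{2(j-e)}_\HH(Y,\R(j-e))$. So it is $0$ for $j<e$, and it is $1$ for $j=e$ by (b). By (a), this determines $\varpi_\#$.

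Next let $\iota:Y\to X$ be a closed embedding of codimension $c\geq1$. Let $\pi:\widetilde X\to X$ be the blow-up of $Y$, with exceptional divisor $\tau:\mathbf P\to\widetilde X$. The morphism $\tau_\#$ is determined by (c). By the blow-up formula in cohomology, $\RR(\widetilde X)$ is the sum of $\pi^*\RR(X)$ and of the $\tau_\#(\lambda^j\varpi^*\RR(Y))$ for $j\le c-2$. We have $\pi_\#\pi^*=1$, and $\pi_\#$ vanishes on the other summands because $\pi_\#\tau_\#=\iota_\#\varpi_\#$. So $\pi_\#$ is determined, and therefore so is $\iota_\#=\pi_\#\tau_\#(\lambda^{c-1}\varpi^*(-))$.

Finally, a proper morphism of quasi-projective varieties is a closed embedding in some $\mathbf P^M\times X$ followed by the projection.
\end{proof}

\subsection{Pairing with forms of logarithmic decay}

\begin{proposition}\label{prop:pairing}
Let $k=2p-n\ge0$. Let $\varphi$ be a closed smooth form of degree $2d-n$ on $X$, all of whose components have type $(a,b)$ with $a,b>d-p$. Suppose that, for some $\delta>0$, one has $|\varphi|_q=O(L^{-k/2-\delta})$ for all $q$. Then
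\[
\langle(S,T),\varphi\rangle=\lim_{t\to\infty}T\big(\chi(L/t)\,\varphi\big)
\]
defines a linear form on $H^{n+1}_\HH(X,\R(p))$.
\end{proposition}

\begin{proof}
Fix $0<\eps<\delta$. The current $T$ lies in $W_k$, and the forms $\chi(L/t)\varphi$ are Cauchy for each seminorm $\sup L^{k/2+\eps}|\cdot|_q$. So the limit exists.

It remains to see that it vanishes on coboundaries. If $\widetilde S\in F^p$, then $\widetilde S$ and its conjugate vanish on forms of the given types, hence so does $\pi_{p-1}(\widetilde S)$. If $\widetilde T\in\Wh_{2p}\DD^{n-1}(X)$, then $\widetilde T\in W_{k+1}$. By \eqref{eq:vol},
\[
|d\widetilde T(\chi(L/t)\varphi)|=|\widetilde T(d\chi(L/t)\wedge\varphi)|\lesssim t^{(k+1)/2+\eps}\;t^{-1/2}\;t^{-k/2-\delta}=t^{\eps-\delta},
\]
which tends to $0$.
\end{proof}

Recall that Beilinson's regulator $r_\HH$ commutes with Gysin morphisms (cf.\ \cite{Bei, Jan}).

\begin{corollary}\label{cor:units}
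Let $f:Y\to X$ be proper, $b=\dim Y$, $c=\dim X-b$ and $u\in\mathcal O(Y)^\times$. Then $r_\HH(f_*u)\in H^{2c+1}_\HH(X,\R(c+1))$ is the class of $(f_*d\log u,\,f_*\log|u|)$. If $\varphi$ is a closed $(b,b)$-form such that $|\varphi|_q=O(L^{-1-\delta})$ for some $\delta>0$ and all $q$, then
\[
\langle r_\HH(f_*u),\varphi\rangle=\frac1{(2\pi i)^b}\int_Y\log|u|\,f^*\varphi,
\]
and the integral converges absolutely.
\end{corollary}

\begin{proof}
The weights of $H^0(Y)$ and $H^1(Y)$ are at most $2$, so $H^1_\HH(Y,\R(1))$ is equal to Deligne--Beilinson cohomology. There, the regulator of $u$ is the class of $(d\log u,\log|u|)$. We have $\log|u|\in W_2P(Y)$ and $d\log u\in W_1P(Y)$, so this pair lies in $\Wh_2$. The first assertion now follows from Proposition \ref{prop:gysin}.

For the second, apply Proposition \ref{prop:pairing} with $n=2c$ and $p=c+1$, so that $k=2$. By Lemma \ref{lem:pull}, the integrand is $O(L_Y^{-\delta})$. It is integrable by \eqref{eq:vol}, and we conclude by dominated convergence.
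\end{proof}

\begin{thebibliography}{BCLR}

\bibitem[Bei]{Bei} A.~Beilinson, \emph{Notes on absolute Hodge cohomology}, Contemp. Math. \textbf{55}, Part I (1986), 35--68.

\bibitem[Bur]{Bur} J.~I.~Burgos, \emph{A $C^\infty$ logarithmic Dolbeault complex}, Compositio Math. \textbf{92} (1994), 61--86.

\bibitem[BCLR]{BCLR} J.~I.~Burgos Gil, A.~Cauchi, F.~Lemma and J.~Rodrigues Jacinto, \emph{Tempered currents and Deligne cohomology of Shimura varieties, with an application to $\mathrm{GSp}_6$}, arXiv:2204.05163.

\bibitem[CKS]{CKS} E.~Cattani, A.~Kaplan and W.~Schmid, \emph{$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure}, Invent. Math. \textbf{87} (1987), 217--252.

\bibitem[De2]{Del2} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[De3]{Del3} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

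\bibitem[Jan]{Jan} U.~Jannsen, \emph{Deligne homology, Hodge-$\mathcal D$-conjecture, and motives}, in: Beilinson's conjectures on special values of $L$-functions, Academic Press, 1988, 305--372.

\bibitem[KK]{KK} M.~Kashiwara and T.~Kawai, \emph{The Poincar\'e lemma for variations of polarized Hodge structure}, Publ. RIMS \textbf{23} (1987), 345--407.

\bibitem[Nai]{Nair} A.~Nair, \emph{Weighted cohomology of arithmetic groups}, Ann. of Math. \textbf{150} (1999), 1--31.

\bibitem[Ni]{Ni} M.~Ni, \emph{Weighted cohomology, Hodge theory and intersection cohomology of Shimura varieties}, arXiv:2603.24464.

\bibitem[Pan]{Pan} I.~Panin, \emph{Oriented cohomology theories of algebraic varieties II}, Homology Homotopy Appl. \textbf{11} (2009), 349--405.

\bibitem[Sai]{Sai} M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. \textbf{316} (2000), 283--331.

\bibitem[Shi]{Shi} L.~Shi, \emph{On higher regulators of Picard modular surfaces}, arXiv:2510.08708.

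\bibitem[Zuc]{Zuc} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979), 415--476.

\end{thebibliography}

\end{document}
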